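\documentclass[prd,showpacs]{revtex4}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title{A redshift criterion for thermalization in general relativistic diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\pacs{05.10.Gg, 05.20.Dd, 04.20.-q}

\begin{abstract}
The general relativistic Kramers equation is analyzed without assuming any symmetry of the metric or of the heat bath. In every globally hyperbolic spacetime the high-energy part of the solution is obtained in closed form with a rigorous error bound. Its temperature is an integral of the diffusion coefficient along the past light ray. For spatially compact spacetimes with uniformly bounded coefficients and uniformly timelike coordinate lines, a necessary and sufficient condition for thermalization follows. The solutions forget their initial data exponentially fast in the energy norm, and keep a bounded temperature, if and only if all light rays are exponentially redshifted once friction is included. The equation is shown to be conformally covariant, and all its exact J\"uttner solutions are determined. In the expanding universe the energy distribution is enclosed, for every particle mass, between two J\"uttner distributions.
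\end{abstract}

\maketitle

\section{1. Introduction}

Markovian diffusion of the velocity of a relativistic particle goes back to Dudley \cite{Dudley}. It has been extended to gravitational fields by several authors \cite{Debbasch,FLJ,Haba,Herrmann,Calogero}; see \cite{DH} for a review. Herrmann \cite{Herrmann} derived the corresponding Kramers equation in the observer time and asked whether its solutions agree with equilibrium kinetic theory. He examined the flat Robertson-Walker universe with an isotropic J\"uttner ansatz. This ansatz solves the equation in the ultrarelativistic and non-relativistic limits, but its error and its relation to given initial data were left open.

Much is now known in flat spacetime. There exponential convergence to the J\"uttner distribution has been proved for homogeneous solutions \cite{Angst1,AC}, on the torus \cite{Calogero2} and in confining potentials \cite{AT}; Lyapunov methods for relativistic Langevin equations are developed in \cite{DN}. Villani \cite{Villani} treats the non-relativistic equation on compact Riemannian manifolds. In Lorentzian geometry there is a general H-theorem \cite{Bailleul}, and detailed balance is known to require a timelike Killing vector \cite{CWZ}. Haba \cite{Haba} bounded the mean energy in static fields and found a J\"uttner solution in de Sitter space. The long-time behavior of the frictionless process has been determined in Robertson-Walker and model spacetimes \cite{Angst2,AngstTardif}. We know of no result that decides whether the particles thermalize in a gravitational field without symmetry, where no equilibrium distribution is available for comparison.

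The decisive observation is that a very fast particle hardly changes its direction under the noise. It follows a light ray, and only its energy diffuses. The high-energy tail is therefore governed by an ordinary differential equation along null geodesics. We make this statement rigorous and show that the same equation decides the long-time behavior of the whole distribution. The resulting criterion is necessary and sufficient. It involves no smallness assumption, and it covers rotating and time-dependent fields and baths of non-uniform temperature.

In Sec.~2 the diffusion process is recalled. The high-energy solution is derived in Sec.~3, and the thermalization criterion, which is the main result, in Sec.~4. Conformal transformations and exact J\"uttner solutions are the subject of Sec.~5. The expanding universe is treated in Sec.~6, and Sec.~7 contains the conclusions.

\section{2. The general relativistic diffusion process}

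We begin by writing the process of \cite{Herrmann} for arbitrary lapse and shift. The particle mass, the speed of light and Boltzmann's constant are set equal to one. Spacetime is smooth, globally hyperbolic and foliated by Cauchy surfaces $\{t\}\times\Sigma$, where $\Sigma$ is a connected orientable three-manifold. For $t\ge0$ the metric is
\begin{equation}
g=-N^2dt^2+h_{ij}(dx^i+w^idt)(dx^j+w^jdt).
\end{equation}
Let $e_0=N^{-1}(\partial_t-w^i\partial_i)$, and let $e_a$ ($a=1,2,3$) be an orthonormal frame of the slices. It exists globally because $\Sigma$ is parallelizable. The spin connection is defined by $\nabla_{e_K}e_L=\Omega^M_{KL}e_M$. We write the four-velocity as $u=Ee_0+p^ae_a$ and put
\[
r=|p|,\qquad n=p/r,\qquad E=\sqrt{1+r^2},\qquad z=(x,p),\qquad y=(x,n).
\]

The heat bath is described by a smooth function $\kappa=D/2>0$ and by the vector field $W=\nu U$. Here $D$ is the diffusion coefficient, $\nu$ the friction coefficient and $U$ the four-velocity of the bath. For $\nu>0$ the Einstein relation $\kappa=\nu T$ defines the bath temperature $T$. Unless stated otherwise, $W$ may be any smooth vector field. Gravity and friction give the force
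\begin{equation}
F^M=-\Omega^M_{KL}u^Ku^L+W^M+(W\cdot u)\,u^M .
\end{equation}
The noise is generated by the Laplace-Beltrami operator of the velocity hyperboloid,
\[
\Delta_v=(\delta^{ab}+p^ap^b)\,\partial_{p^a}\partial_{p^b}+3p^a\partial_{p^a}.
\]
For vectors $B$ and $Y$ this operator and the gradient $\nabla_v$ satisfy
\begin{equation}
\Delta_v(B\cdot u)=3B\cdot u,\qquad
\langle\nabla_v(B\cdot u),\nabla_v(Y\cdot u)\rangle=B\cdot Y+(B\cdot u)(Y\cdot u).
\label{lin}
\end{equation}
In particular the friction force equals $\nabla_v(W\cdot u)$.

The observer time advances at the rate $E/N$ per unit proper time. The generator in observer time, including $\partial_t$, is therefore
\begin{equation}
\cL=\cD+\frac{N\kappa}{E}\Delta_v,\qquad
\cD=\partial_t+\Big(\frac{Np^ae_a^i}{E}-w^i\Big)\partial_i+\frac NE F^a\partial_{p^a}.
\end{equation}
Let $f$ be the particle density with respect to $dz=\sqrt h\,d^3x\,d^3p$. The measure $(N/E)\,dt\,dz$ is the Liouville measure, which the geodesic flow preserves. With Eq.~(\ref{lin}) we find that the adjoint of $\cL$ with respect to $dt\,dz$ is $-\cK$, and the Kramers equation reads
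\begin{equation}
\cK f\equiv\cD f+\frac{3N}{E}(W\cdot u)f-\frac{N\kappa}{E}\Delta_vf=0 .
\label{kramers}
\end{equation}
We denote the transition operators by $P_{s,t}$. A solution means the density of $\mu P_{0,t}$, where $\mu\ne0$ is a positive measure that is finite over compact subsets of $\Sigma$. The projection of the support of $\mu$ to the initial slice is called $S$. Below, $c$ and $C$ are positive constants whose values may change.

Three basic properties will be needed. First, the process does not explode. Its world line is timelike, so up to any finite time it stays in a compact region of spacetime, and over that region $|\cL E|\le CE$.

Second, $f$ is smooth for $t>0$ and strictly positive over the chronological future $I^+(S)$. Smoothness follows from H\"ormander's theorem \cite{Hormander}, since $\cD$, the fields $\partial_{p^a}$ and their brackets span all directions. By the strong maximum principle \cite{SV}, a zero of $f$ spreads along all curves obtained by following $-\cD$ and changing $p$ at will. These include all past-directed timelike curves. A zero over an event therefore forces $f=0$ over its chronological past. This is impossible if that past meets $S$.

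Third, there is a comparison principle. Let $G$ be smooth and decay exponentially in $E$, together with its first two derivatives, locally uniformly in $(t,x)$. For a test function $\Phi$, the function $\Psi(\sigma,z)=P_{\sigma,t}\Phi(z)$ is bounded and solves $\cL\Psi=0$. It vanishes outside the causal past of the support of $\Phi$. Multiply this equation by $G$ and by a cutoff in $p$, move all derivatives off $\Psi$, and remove the cutoff. The result is Duhamel's formula
\begin{equation}
\int G(t)\,\Phi\,dz=\int G(s)\,P_{s,t}\Phi\,dz+\int_s^t\!d\sigma\int(\cK G)(\sigma)\,P_{\sigma,t}\Phi\,dz .
\label{duhamel}
\end{equation}
Hence $\cK G\ge0$ and $G(s)\ge f(s)$ imply $G(t)\ge f(t)$, and the same holds with all inequalities reversed. To obtain the conclusion over an open set of the slice $t$, the hypotheses are needed only over its causal past.

\section{3. The high-energy solution}

Null geodesics parametrized by $t$ define a flow of the variable $y=(x,n)$. We call its trajectories rays and denote the derivative along a ray by a dot. Let $\ell=e_0+n^ae_a$, and let $\omega\ell$ be the affinely parametrized tangent vector, so that $\omega$ is the frequency seen by the observer $e_0$. Along each ray we define
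\begin{equation}
\chi=-\frac{\dot\omega}{\omega}-N\,W\cdot\ell,\qquad
\Lambda(t,s)=\exp\Big(-\int_s^t\chi\,d\sigma\Big),\qquad
\theta_s(t)=\int_s^t(N\kappa)(\sigma)\,\Lambda(t,\sigma)\,d\sigma .
\label{defs}
\end{equation}
The factor $\Lambda$ is the frequency ratio $\omega(t)/\omega(s)$ multiplied by the damping due to friction. We write $\theta_s(t,y)$ for the value on the ray that arrives at $y$ at time $t$.

Let $\gamma(t,y)$ and $A(t,y)$ be smooth and put $\psi=r\gamma$. For $r\ge1$ we have $u=r\ell+O(1/r)$, and so
\[
\frac NEF^a=Nr\big[-\Omega^a_{KL}\ell^K\ell^L+(W\cdot\ell)n^a\big]+O(1/r),\qquad \frac pE=n+O(1/r^2).
\]
The leading terms move $y$ along the ray and give $\dot r=-\chi r$. Since $\psi$ and $A$ are homogeneous in $p$ of degrees one and zero, it follows that
\begin{align*}
\cD\psi&=r(\dot\gamma-\chi\gamma)+O(1/r), & \Delta_v\psi&=3\psi+O(1/r), & |\nabla_v\psi|^2&=\psi^2+O(1),\\
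\cD A&=\dot A+O(1/r), & \Delta_vA&=O(1/r^2), & \langle\nabla_vA,\nabla_v\psi\rangle&=O(1/r).
\end{align*}
With the abbreviation $\cR\gamma=\dot\gamma-\chi\gamma+N\kappa\gamma^2$ we obtain
\begin{align}
\cK(Ae^{-\psi})&=e^{-\psi}\big[-rA\,\cR\gamma+\dot A+3N(W\cdot\ell+\kappa\gamma)A+O(1/E)\big],\label{K1}\\
\cK(E^{-j}e^{-\psi})&=E^{-j}e^{-\psi}\big[-r\,\cR\gamma+O(1)\big],\qquad j=0,1,\label{K2}\\
\cL\psi&=r(\dot\gamma-\chi\gamma)+O(1),\qquad \cL e^{\psi}=e^{\psi}\big[r\,\cR\gamma+O(1)\big].\label{L1}
\end{align}
For $j=1$ we also used $\cD E=O(E)$ and $\langle\nabla_v\psi,\nabla_vE\rangle=O(E^2)$. The remainders are uniform on compact regions of spacetime.

To include small momenta, fix a smooth function $0\le\rho(r)\le r$ that vanishes for $r\le1/2$ and equals $r$ for $r\ge1$. From now on $\psi=\rho\gamma$, and $A$ on the left of Eq.~(\ref{K1}) is multiplied by $\rho/r$. Equations (\ref{K1})--(\ref{L1}) then hold for all $p$.

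The condition $\cR\gamma=0$ is linear in $\Theta=1/\gamma$:
\begin{equation}
\dot\Theta=N\kappa-\chi\Theta,\qquad\text{so that}\qquad
\Theta(t)=\Lambda(t,s)\,\Theta(s)+\theta_s(t).
\label{Theta}
\end{equation}
The terms of order one in Eq.~(\ref{K1}) cancel if $\dot A=-3N(W\cdot\ell+\kappa/\Theta)A$. By Eqs.~(\ref{defs}) and (\ref{Theta}) this means
\begin{equation}
A(t)=A(0)\left[\frac{\omega(t)\,\Theta(0)}{\omega(0)\,\Theta(t)}\right]^3 .
\label{amp}
\end{equation}

We now control the error. Let $\Theta>0$ solve Eq.~(\ref{Theta}). By Eq.~(\ref{K2}), $e^{Ct-\psi}$ is a supersolution and $e^{-Ct-\psi}$ is a subsolution. The solution $f_\Theta$ that starts from $e^{-r/\Theta(s)}$ at time $s$ therefore obeys
\begin{equation}
c\,e^{-r/\Theta(t)}\le f_\Theta(t)\le C\,e^{-r/\Theta(t)} .
\label{twosided}
\end{equation}
Next put $G=Ae^{-\psi}$ and $G_1=e^{-\psi}/E$. Then $|\cK G|\le CG_1$ by Eq.~(\ref{K1}), while $\cK(e^{Ct}G_1)\ge G_1$ for large $C$ by Eq.~(\ref{K2}). For large $C'$ the functions $G\pm C'e^{Ct}G_1$ are thus a supersolution and a subsolution. Consequently the estimate $f=G+O(G_1)$ holds at all later times if it holds initially.

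It remains to show that diffusion creates such a tail from arbitrary data. Consider a ray whose point $(s,x_s)$ at some time $s>0$ lies in $I^+(S)$. We first claim that there are a neighborhood $\cO$ of $x_s$ and a constant $\gamma_*$ with
\begin{equation}
f(s,x,p)\ge c\,e^{-\gamma_*r}\qquad\text{for }x\in\cO\text{ and all }p .
\label{crude}
\end{equation}
Choose $\cO$ and $\eta>0$ so small that the causal past of $\cO$, between the times $s_0=s-\eta>0$ and $s$, lies in a compact neighborhood of $(s,x_s)$ inside $I^+(S)$. Let $N\kappa\ge\kappa_0>0$ on this neighborhood and put $K=2/\kappa_0$. For $0<\varepsilon\le\min(\eta,K/2)$ define
\[
G_\varepsilon=(\varepsilon/\tau)^q\,e^{-K(E-1)/\tau},\qquad \tau=t-s_0+\varepsilon .
\]
Using $|\cD E|\le CE$, $\Delta_vE=3E$ and $|\nabla_vE|^2=r^2\ge E(E-1)$, we find
\[
\frac{\cK G_\varepsilon}{G_\varepsilon}\le-\frac q\tau-\frac{K(E-1)}{\tau^2}+C\Big(\frac{KE}{\tau}+1\Big).
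\]
The right side is non-positive if $q=C(K+1)$ and $2\eta\le\min(1,1/C)$, which we may assume.

At time $s_0$ the function $f$ has a positive minimum for $E\le2$ over the region considered. Hence $G_\varepsilon(s_0)\le Cf(s_0)+e^{-K/(2\varepsilon)}e^{1-E}$, with $C$ independent of $\varepsilon$. Comparison and Eq.~(\ref{twosided}) give over $\cO$
\[
\Big(\frac{\varepsilon}{2\eta}\Big)^qe^{-Kr/\eta}\le G_\varepsilon(s)\le Cf(s)+Ce^{-K/(2\varepsilon)} .
\]
For large $r$ take $\varepsilon=\eta/(4r)$. The last term is then $Ce^{-2Kr/\eta}$, which is negligible compared with the left side. This proves Eq.~(\ref{crude}) with $\gamma_*=2K/\eta$ for large $r$, and positivity covers the remaining $r$.

Now let $\gamma_2(s)=2\gamma_*$. Let $\gamma_1(s)$ be smooth with values in $[\gamma_*,2\gamma_*]$, equal to $\gamma_*$ at $x_s$ and to $2\gamma_*$ outside $\cO$. Then $f(s)\ge c(e^{-r\gamma_1}-e^{-r\gamma_2})$ everywhere. Continue both functions by $\cR\gamma=0$. Equation (\ref{twosided}) gives for $t>s$
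\[
f(t)\ge c\,e^{-r\gamma_1(t)}-C\,e^{-r\gamma_2(t)} .
\]
On the chosen ray Eq.~(\ref{Theta}) shows that $\gamma_1(t)<\gamma_2(t)$ and $\gamma_1(t)<1/\theta_s(t)$. The first term thus dominates for large $r$, and we have proved the following result.

\begin{theorem}
Let the spacetime and the bath be as in Sec.~2.

(a) Suppose that
\begin{equation}
f=e^{-r/\Theta}\big[A+O(1/E)\big]
\label{tail}
\end{equation}
holds at $t=0$, locally uniformly in $x$, with smooth functions $\Theta>0$ and $A\ge0$ of $y$. Then it holds for all $t>0$, locally uniformly in $(t,x)$, with $\Theta$ and $A$ given by Eqs.~(\ref{Theta}) and (\ref{amp}).

(b) Let $f$ be any solution. If the ray through $(t,y)$ lies in $I^+(S)$ at a time $s\in(0,t)$, then
\[
\liminf_{r\to\infty}r^{-1}\ln f(t,x,rn)\ge-1/\theta_s(t,y).
\]
\end{theorem}

Part (a) applies to every smooth local J\"uttner initial distribution. For a bounded initial density with bounded momenta and $S=\Sigma$, let $\Theta(0)\to0$ in the upper bound (\ref{twosided}) and $s\to0$ in part (b). This gives
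\begin{equation}
\lim_{r\to\infty}r^{-1}\ln f(t,x,rn)=-1/\theta_0(t,y).
\end{equation}
Thus $\theta_0$ is the exact temperature of the tail in the direction $n$.

\section{4. The criterion for thermalization}

To study long times we need uniformity in $t$. In this section we assume:
\begin{quote}
(U) $\Sigma$ is compact. In a fixed finite atlas, $N$, $w$, $h$, $W$, $\kappa$ and each of their derivatives are bounded for $t\ge0$. The quantities $N$, $\kappa$, $-g(\partial_t,\partial_t)$ and the eigenvalues of $h$ have positive lower bounds.
\end{quote}
The frame $e_a$ is obtained by orthonormalizing a fixed frame of $\Sigma$. The remainders in Eq.~(\ref{L1}) are then uniform in $t$ whenever $\gamma$ and its derivatives are bounded. Solutions are normalized to one, $\langle\cdot\rangle_t$ denotes their averages, and the energy norm of a signed measure is $\|\mu\|=\int E\,d|\mu|$.

We compare four properties.
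\begin{enumerate}
\item[(i)] The tail temperature $\theta_0(t,y)$ is bounded.
\item[(ii)] There are $C,\lambda>0$ such that $\Lambda(t,s)\le Ce^{-\lambda(t-s)}$ on all rays and for all $t\ge s\ge0$.
\item[(iii)] For some $\varepsilon>0$, at least one solution has $\langle e^{\varepsilon E}\rangle_t<\infty$ for all large $t$.
\item[(iv)] There are $C,\lambda>0$ such that $\|\mu P_{s,t}\|\le Ce^{-\lambda(t-s)}\|\mu\|$ for all signed measures $\mu$ of total mass zero and all $t\ge s\ge0$.
\end{enumerate}
Property (iv) says that any two solutions of finite mean energy approach each other exponentially fast.

\emph{Equivalence of (i) and (ii).} The definition of $\theta_0$ shows that (ii) implies (i). The converse is a classical stability argument of Perron type. Suppose that $\theta_s$ is bounded for some fixed $s$. Since $\chi$ is bounded, $\theta_s(\sigma)\ge c$ for $\sigma\ge s+1$. Equation (\ref{Theta}) then gives
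\begin{equation}
\Lambda(t,\sigma)=\frac{\theta_s(t)}{\theta_s(\sigma)}\exp\Big(-\int_\sigma^t\frac{N\kappa}{\theta_s}\Big)\le Ce^{-\lambda(t-\sigma)},\qquad
\lambda=\frac{\inf N\kappa}{\sup\theta_s}.
\label{perron}
\end{equation}
The interval $0\le\sigma\le s+1$ affects only the constant.

\emph{Property (iii) implies (ii).} By (U), all curves of sufficiently small coordinate speed are timelike. Hence $I^+(S)$ contains all slices from some time $s$ on. Suppose that $\varepsilon\theta_s(t,y)>1$ at some point. Then the same holds on an open set of $y$, and on this set $\int fe^{\varepsilon E}r^2dr=\infty$ by Theorem 1(b). Thus (iii) forces $\theta_s(t,y)\le1/\varepsilon$ for large $t$, and Eq.~(\ref{perron}) applies.

\emph{Property (ii) implies (iii).} Choose $L$ with $\Lambda(t+L,t)\le1/2$ on all rays. On the ray leaving $(t,y)$ define
\[
m(t,y)=\int_t^{t+L}\Lambda(\sigma,t)\,d\sigma .
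\]
This function lies between two positive constants, has bounded derivatives, and satisfies
\[
\dot m-\chi m=\Lambda(t+L,t)-1\le-\tfrac12 .
\]
Hence $\cR(\varepsilon m)\le-\varepsilon/4$ for small $\varepsilon$. By Eq.~(\ref{L1}), both $V=1+\rho m$ and $V=e^{\varepsilon\rho m}$ obey $\cL V\le-cV+C$. It\^o's formula, with stopping and Fatou's lemma, gives $P_{s,t}V\le e^{-c(t-s)}V+C$. Since $1+\rho m$ is comparable to $E$, the first choice of $V$ yields
\begin{equation}
P_{s,t}E\le Ce^{-c(t-s)}E+K_0\qquad(t\ge s).
\label{lyap}
\end{equation}
The second choice shows that every solution with a finite exponential moment at $t=0$ satisfies
\begin{equation}
\sup_t\,\langle e^{\varepsilon_0E}\rangle_t<\infty\qquad\text{for some }\varepsilon_0>0 .
\label{expmom}
\end{equation}

\emph{Property (ii) implies (iv).} Besides Eq.~(\ref{lyap}) we need a lower bound for the transition probability that is uniform in time. We obtain it by a chain of Harnack inequalities, a method used in flat spacetime in \cite{APR}.

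The inequality we use is that of Golse, Imbert, Mouhot and Vasseur \cite{GIMV}. Let $\Psi\ge0$ solve
\[
\partial_t\Psi+v\cdot\partial_x\Psi=\partial_v\cdot(\mathsf A\,\partial_v\Psi)+\mathsf B\cdot\partial_v\Psi
\]
for $-1<t\le0$, $|x|<1$, $|v|<1$, with $\mathsf A$ uniformly elliptic and $\mathsf A$, $\mathsf B$ bounded. Then $\Psi(-\delta,x,v)\le C\Psi(0,0,0)$ for $|x|,|v|<\varrho$. The positive constants $C$, $\delta<1$ and $\varrho$ depend only on these bounds.

In a chart we replace $p$ by the coordinate velocity $v=dx/dt$. After a reflection of $t$ and $x$, the equation $\cL\Psi=0$ has the above form. By (U) the bounds are uniform in time on every set of bounded energy. Apply a Galilei transformation and the scaling $(t,x,v)\to(l^2t,l^3x,lv)$ with small $l$. For $\Psi(\sigma)=P_{\sigma,t}\Phi$ with $\Phi\ge0$ and $\sigma\le t-1$ we obtain
\begin{equation}
\Psi(\sigma,x,v)\ge C^{-1}\Psi(\sigma+\delta l^2,x',v')\quad\text{if}\quad
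|x'-x-\delta l^2v|<\varrho l^3,\quad|v'-v|<\varrho l .
\label{chain}
\end{equation}
On a curve of bounded coordinate acceleration the two differences are $O(l^4)$ and $O(l^2)$. Equation (\ref{chain}) can therefore be iterated along any timelike curve of bounded energy and acceleration, with a step size that depends only on these bounds.

Fix $x_*\in\Sigma$. Starting at time $s$ from any $z$ with $E\le5K_0$, reduce $v$ linearly to zero within a short fixed time, move slowly to $x_*$, and remain there. The energy stays bounded on this curve, because its sublevel sets are convex in $v$ and $\partial_t$ is uniformly timelike. Hence, for every sufficiently large $L$, there is a constant $c>0$ independent of $s$ such that
\begin{equation}
P_{s,s+L}(z,\cdot)\ge c\,P_{s+L-1,s+L}(z_*,\cdot)\qquad\text{whenever }E(z)\le5K_0 .
\label{doeblin}
\end{equation}
Here $z_*$ is the state with $x=x_*$ and $v=0$. By Eq.~(\ref{lyap}) we may also assume $P_{s,s+L}E\le E/2+K_0$.

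We now apply Harris' theorem in the form of Hairer and Mattingly \cite{HM}. Suppose that a Markov kernel $P$ satisfies $PV\le V/2+K_0$ with $V\ge0$, and dominates $c$ times a fixed probability measure on $\{V\le5K_0\}$. Then $P$ contracts signed measures of mass zero in the norm $\int(1+bV)\,d|\mu|$. The weight $b>0$ and the contraction factor, which is less than one, depend only on $c$ and $K_0$. All kernels $P_{s,s+L}$ thus contract the same norm by the same factor, and this norm is equivalent to $\|\cdot\|$. Iteration, with Eq.~(\ref{lyap}) for the last incomplete interval, proves (iv).

\emph{Property (iv) implies (ii).} Fix $s<t$ and take $\gamma(\sigma)=\Lambda(t,\sigma)$ on each ray. Then $\dot\gamma=\chi\gamma$, so $\cL\psi=O(1)$ by Eq.~(\ref{L1}). The martingale part of $\psi$ has quadratic variation at most $C\int E\,d\sigma$, which has finite mean. Therefore
\[
P_{s,t}\rho\,(x,rn)=r\Lambda(t,s)+O(1)\qquad(r\to\infty).
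\]
Apply (iv) to the difference of the point masses at $(x,rn)$ and $(x,0)$, and test with $\rho\le E$. Dividing by $r$ and letting $r\to\infty$ gives (ii), with the same constants as in (iv).

\emph{The asymptotic temperature.} Put $\Theta_\infty=\limsup_{t\to\infty}\max_y\theta_0(t,y)$, and assume (ii). Then $\theta_0(t)-\theta_s(t)=\Lambda(t,s)\theta_0(s)\to0$. For $\varepsilon>1/\Theta_\infty$, the argument based on Theorem 1(b) therefore gives $\langle e^{\varepsilon E}\rangle_t=\infty$ at arbitrarily late times. For $\varepsilon<1/\Theta_\infty$ and large $t$, the function
\[
\gamma(\sigma)=\frac{\varepsilon\Lambda(t,\sigma)}{1-\varepsilon\theta_\sigma(t)},\qquad t-L\le\sigma\le t,
\]
solves $\cR\gamma=0$ with $\gamma(t)=\varepsilon$, and its derivatives are bounded uniformly in $t$. For a large fixed $L$ we have $\gamma(t-L)\le\varepsilon_0$. Equation (\ref{L1}) then gives $\langle e^{\varepsilon E}\rangle_t\le C\langle e^{\varepsilon_0E}\rangle_{t-L}$, which is bounded by Eq.~(\ref{expmom}).

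These steps establish the main result of the paper.

\begin{theorem}
Under (U) the properties (i)--(iv) are equivalent.

If they hold, then for every solution with a finite exponential moment at $t=0$, the quantity $\limsup_{t\to\infty}\langle e^{\varepsilon E}\rangle_t$ is finite for $\varepsilon<1/\Theta_\infty$ and infinite for $\varepsilon>1/\Theta_\infty$.

If they fail, then for every solution and every $\varepsilon>0$ there are arbitrarily late times at which $\langle e^{\varepsilon E}\rangle_t=\infty$.
\end{theorem}

As a first application let the metric be stationary and $\nu\ge\nu_0>0$. The conserved Killing energy of a ray is comparable to $\omega$, and $-NW\cdot\ell\ge c\nu_0$. Hence (ii) holds for any rotation of the spacetime, any flow and temperature profile of the bath, and any $\nu_0$, however small. If the bath is stationary as well, (iv) and the contraction principle give a unique steady state of finite mean energy, which is approached exponentially.

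Theorem 2 also makes the notion of a quasi-steady state quantitative. Assume (ii) and $\nu\ge\nu_0>0$. Let $\beta=U/T$, and let $J=e^{\beta\cdot u}/Z(t)$ be the normalized J\"uttner distribution of the bath. Since $W=\kappa\beta$, friction and diffusion cancel on $J$, and
\[
\cK J=J\Big[\frac NE\,u^\mu u^\nu\nabla_\mu\beta_\nu-\frac{1}{Z}\frac{dZ}{dt}\Big],\qquad\int\cK J\,dz=0 .
\]
Let $\epsilon(t)$ be the largest modulus of a frame component of $\nabla_{(\mu}\beta_{\nu)}$ on the slice $t$. The two relations imply $\|\cK J\|\le C\epsilon(t)$. Equation (\ref{duhamel}) and (iv) give
\begin{equation}
\|f(t)-J(t)\|\le Ce^{-\lambda t}\|f(0)-J(0)\|+C\int_0^te^{-\lambda(t-s)}\epsilon(s)\,ds .
\label{adiabatic}
\end{equation}
If $\beta$ is a Killing vector, the integral vanishes and $f$ converges exponentially to the Tolman-Ehrenfest equilibrium.

In a time-dependent field the Einstein relation alone does not ensure thermalization. Consider on a three-torus the metric
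\[
g=-dt^2+(dx^1)^2+(dx^2)^2+\mathsf c^{-2}(dx^3)^2,\qquad \mathsf c=1+\delta\cos q(x^3-t),
\]
with $0<\delta<1$, $q>0$, $U=\partial_t$ and constant $\nu,T>0$. It is modeled on the luminal modulation of an optical medium \cite{GHP}. The covariant components $k_i$ of a ray evolve with the Hamiltonian $\omega=(k_1^2+k_2^2+\mathsf c^2k_3^2)^{1/2}$. Thus $k_1$ and $k_2$ are constant and $|\dot k_3|\le\delta q|k_3|$, which gives $\Lambda(t,s)\le Ce^{(\delta q-\nu)(t-s)}$. On the ray $q(x^3-t)=\pi/2$ with $k_1=k_2=0$ one has exactly $\chi=\nu-\delta q$. The particles therefore thermalize if and only if
\begin{equation}
\nu>\delta q .
\end{equation}
Above this threshold the tail temperature on that ray tends to $T/(1-\delta q/\nu)$.

\section{5. Conformal transformations}

The quantity $\chi$ combines gravitational redshift and friction. This reflects an invariance of the whole process. For a smooth function $\varphi$ put
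\begin{equation}
\hat g=e^{2\varphi}g,\qquad\hat e_M=e^{-\varphi}e_M,\qquad\hat\kappa=e^{-\varphi}\kappa,\qquad
\hat W_\mu=W_\mu+\partial_\mu\varphi ,
\label{weyl}
\end{equation}
and keep the frame components $u^M$ fixed. The products $Ne_a^i$ and $N\kappa$ are unchanged. The transformation law of the spin connection reads
\[
-\hat\Omega^M_{KL}u^Ku^L=e^{-\varphi}\big[-\Omega^M_{KL}u^Ku^L-\nabla^M\varphi-(u\cdot\nabla\varphi)u^M\big].
\]
The last two terms are canceled by the change of the friction force. Hence $\hat N\hat F^M=NF^M$ and $\hat\cL=\cL$, while the density transforms as $\hat f=e^{-3\varphi}f$.

The pair $(g,W)$ thus enters only through the Weyl geometry it defines. A related interpretation of deterministic thermostats is due to Wojtkowski \cite{Woj}. The quantities $\chi$, $\Lambda$ and $\theta_s$ are invariant, and Theorem 2 applies as soon as (U) holds after some transformation (\ref{weyl}).

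We use this invariance to find all solutions of J\"uttner form,
\begin{equation}
f=\exp(\alpha+B\cdot u),
\label{juttner}
\end{equation}
with a smooth function $\alpha$ and a smooth future-directed timelike vector field $B$. Suppose first that $\alpha=0$, and put $Y=\kappa B-W$. By Eq.~(\ref{lin}), the Kramers equation becomes
\[
u^\mu u^\nu\nabla_\mu B_\nu=3\,Y\cdot u+B\cdot Y+(B\cdot u)(Y\cdot u).
\]
This polynomial identity holds on the upper sheet of the hyperboloid. Since $E$ is not a rational function of $p$, it holds on the lower sheet too. Its odd part in $u$ gives $Y=0$, and its even part then gives $\nabla_{(\mu}B_{\nu)}=0$. These conditions are also sufficient. The choice $\varphi=\alpha/3$ in Eq.~(\ref{weyl}) reduces the general case to $\alpha=0$, with $\hat B^\mu=e^{-\varphi}B^\mu$. We conclude:

\begin{theorem}
The distribution (\ref{juttner}) solves Eq.~(\ref{kramers}) if and only if $e^{-\alpha/3}B$ is a Killing vector of the metric $e^{2\alpha/3}g$ and $W=\kappa B-\frac13\nabla\alpha$.
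\end{theorem}

A J\"uttner solution therefore requires a timelike conformal Killing vector. Conversely, such a vector $\xi$ is a Killing vector of $g/|g(\xi,\xi)|$. It yields a J\"uttner solution for a suitable bath, whose vector $W$ is timelike if $\kappa$ is large enough. If $B$ is required to be the vector $\beta$ of the bath, then $\alpha$ is constant and $\beta$ is a Killing vector of $g$. This is the equilibrium condition of \cite{CWZ}. The other solutions have a temperature or a velocity different from that of the bath.

\section{6. Diffusion in the expanding universe}

Consider finally a Robertson-Walker metric with scale factor $R(t)$, Hubble rate $H$ and arbitrary spatial curvature. The bath is comoving, with coefficients $\nu(t)$ and $\kappa(t)$. Assumption (U) is not needed in this section. On all rays $\chi=\nu+H$. If $\chi/\kappa$ is a positive constant, Theorem 3 gives the solution $R^{-3}e^{-\chi E/\kappa}$, which includes Haba's de Sitter solution \cite{Haba}.

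The temperature equations obtained in \cite{Herrmann} for the ultrarelativistic and the non-relativistic limit are
\begin{equation}
\dot\Theta=j(\kappa-\chi\Theta),\qquad j=1\ \text{and}\ j=2,
\label{limits}
\end{equation}
respectively. Such equations are also used for the kinetic decoupling of dark matter, where relativistic corrections involve higher moments of $f$ \cite{Binder}. By Theorem 1, the case $j=1$ is exact in the tail for every mass. We now show that the two cases together control the distribution at all energies. The argument is a comparison of radial distributions; one of a related kind appears for a nonlinear equation in flat spacetime in \cite{Calogero3}.

For any initial distribution, also an inhomogeneous or anisotropic one, $r$ obeys the closed It\^o equation
\begin{equation}
dr=\Big[\kappa\,\frac{2+3r^2}{rE}-\chi r\Big]dt+\sqrt{2\kappa E}\;d\mathsf w ,
\end{equation}
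where $\mathsf w$ is a standard Wiener process. Two solutions driven by the same $\mathsf w$ do not cross. The function $(2+3r^2)/(rE)$ has the negative derivative $-(2+r^2)/(r^2E^3)$. The distance between the two solutions, divided by $\Lambda(t,s)$, is therefore a non-negative supermartingale. It follows that $P_{s,t}$ maps increasing functions of $r$ to increasing functions, and multiplies their Lipschitz constants by at most $\Lambda(t,s)$.

Since the law of $r$ does not depend on the spatial geometry, we may compute it for homogeneous solutions in flat space. There the normalized momentum density $\mathcal F\propto R^3f$ satisfies
\[
\partial_t\mathcal F-\partial_{p^a}\Big[\frac{\kappa}{E}(\delta^{ab}+p^ap^b)\,\partial_{p^b}\mathcal F+\chi p^a\mathcal F\Big]=0 .
\]
Insert the normalized J\"uttner distribution $J_\Theta\propto e^{-E/\Theta(t)}$. The left side becomes $QJ_\Theta$, where $\int QJ_\Theta\,d^3p=0$ and
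\begin{equation}
Q=\frac{\dot\Theta E-(\kappa-\chi\Theta)\,r^2/E}{\Theta^2}+Q_0(t),\qquad
\frac{\partial Q}{\partial E}=\frac{\dot\Theta-(1+E^{-2})(\kappa-\chi\Theta)}{\Theta^2}.
\label{Q}
\end{equation}
The factor $1+E^{-2}$ lies between the two values of $j$ in Eq.~(\ref{limits}). Let $\Theta_\pm$ be smooth positive functions with
\begin{equation}
\dot\Theta_+\ge j(\kappa-\chi\Theta_+),\qquad\dot\Theta_-\le j(\kappa-\chi\Theta_-)\qquad\text{for both }j=1,2 .
\label{barriers}
\end{equation}
Then $Q$ is increasing in $E$ for $\Theta_+$ and decreasing for $\Theta_-$.

Two increasing functions of $r$ have a non-negative covariance. For increasing $\Phi$ the last term of Eq.~(\ref{duhamel}) is therefore non-negative for $\Theta_+$ and non-positive for $\Theta_-$. (That formula extends to Lipschitz functions $\Phi(r)$ by approximation.) The same covariance inequality shows that the J\"uttner average $\langle\Phi\rangle_{J_\Theta}$ increases with $\Theta$. The difference between the initial law and a J\"uttner law is controlled by the Lipschitz bound above, and we arrive at the following statement.

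\begin{theorem}
Let $\Theta_\pm$ satisfy Eq.~(\ref{barriers}) and $\Theta_-(0)\le T_0\le\Theta_+(0)$. Let $d$ be the Wasserstein-1 distance between the initial law of $r$ and its law under $J_{T_0}$. Then for every increasing function $\Phi(r)$ with Lipschitz constant at most one,
\begin{equation}
\langle\Phi\rangle_{J_{\Theta_-(t)}}-d\,\Lambda(t,0)\le\langle\Phi\rangle_t\le
\langle\Phi\rangle_{J_{\Theta_+(t)}}+d\,\Lambda(t,0),\qquad
\Lambda(t,0)=\frac{R(0)}{R(t)}\,e^{-\int_0^t\nu\,d\sigma}.
\end{equation}
\end{theorem}

In a cooling universe, where $\chi>0$ and $\kappa/\chi$ is non-increasing, the solutions of Eq.~(\ref{limits}) that start above $\kappa/\chi$ stay above it. The solution with $j=1$ is then an admissible $\Theta_+$, and the one with $j=2$ is an admissible $\Theta_-$. The two approximations of \cite{Herrmann} thus become rigorous upper and lower bounds, valid also during the transition from relativistic to non-relativistic motion.

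For a radiation bath with $T\propto1/R$, $\kappa=\nu T$ and $0\le H\le\eta\nu$, direct substitution in Eq.~(\ref{barriers}) shows that one may take
\begin{equation}
\Theta_+=T,\qquad\Theta_-=\frac{T}{1+\eta/2}.
\end{equation}
Apart from the decaying term $d\,\Lambda$, the energy distribution then lies between two J\"uttner distributions whose temperatures differ by the factor $1+\eta/2$, for every particle mass. The upper temperature cannot be lowered. Indeed, for an initial J\"uttner distribution at the bath temperature, Theorem 1 shows that the tail keeps the temperature $T(t)$ exactly.

\section{7. Conclusions}

The high-energy solution of the general relativistic Kramers equation has been determined in an arbitrary globally hyperbolic spacetime, with temperature and amplitude transported along light rays. Under the uniformity assumption (U), the same transport equation gives a necessary and sufficient condition for thermalization: every ray must lose energy exponentially under the combined action of redshift and friction. The condition holds in all spatially compact stationary spacetimes with friction bounded below, while in time-dependent fields it can produce a sharp threshold. Exact J\"uttner solutions are precisely the conformal transforms of Tolman-Ehrenfest equilibria. The agreement with kinetic theory, found in \cite{Herrmann} for two limits of one cosmological model, now holds for arbitrary initial data of finite mean energy with the error bounds of Eq.~(\ref{adiabatic}) and Theorem 4.

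Some questions remain open. The rate in property (iv) cannot exceed the redshift rate in (ii), but we have not computed it. Theorem 2 does not cover non-compact slices or horizons. When the criterion fails, it also does not decide whether the solutions still approach each other in a weaker norm.

\end{document}
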